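\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}

\title[Palindromicity by inclusion--exclusion]{Regular Hessenberg varieties have palindromic Betti numbers: a proof by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precup proved that the regular Hessenberg varieties of any complex reductive group have palindromic Betti numbers, extending a theorem of Brosnan and Chow for $GL_n(\C)$. We give a short, self-contained proof. Inclusion--exclusion writes the Poincar\'e polynomial as an alternating sum, and each term of this sum is reversed by multiplication by a single element of the Weyl group.
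\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of Precup's theorem \cite{P2} that every regular Hessenberg variety has palindromic Betti numbers. These varieties can be singular, so the symmetry is not an instance of Poincar\'e duality for manifolds. Brosnan and Chow \cite{BC} found it for $GL_n(\C)$ in the course of proving the Shareshian--Wachs conjecture. B\u{a}libanu and Crooks \cite{BaC} later used the general case to show that the cohomology rings satisfy Poincar\'e duality and hard Lefschetz.

We know of two earlier approaches that work in all Lie types. Precup starts from the affine paving of \cite{P1}. She factors Weyl group elements along the cosets of two parabolic subgroups, attaches to each coset a Hessenberg space in a Levi subalgebra, and applies there the existence and uniqueness theorem of Sommers and Tymoczko \cite{ST} for subsets of Weyl type. Vilonen and Xue \cite{VX} instead use perverse sheaves and a case-by-case check in the generalized Springer correspondence; a stronger support theorem is due to Precup and Sommers \cite{PS}.

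The proof below needs no subsets of Weyl type, coset representatives, auxiliary Hessenberg spaces or sheaves. The Betti numbers count elements of the Weyl group that satisfy one condition for each root in a set $J$ of simple roots. We count instead the elements that \emph{fail} all the conditions in a subset $K\subseteq J$. On these elements the required symmetry is left multiplication by $w_0w_K$, a product of two longest elements, and inclusion--exclusion carries it back to the Betti numbers.

Several ingredients come from earlier work. The formula for the Betti numbers is due to Tymoczko \cite{T} for $GL_n(\C)$ and to Precup \cite{P1,P2} in general. We reprove it using Precup's idea of describing a unipotent adjoint orbit. The comparison of $J$ with $-w_0(J)$ is also from \cite{P2}. For $GL_n(\C)$, our alternating sum corresponds to the reciprocity theorem of \cite[\S 3]{BC}, and multiplication by $w_0w_K$ reverses the order of the colors in a proper coloring, which is the symmetry behind \cite[Corollary 4.6]{SW}. Related sets of permutations appear in \cite{HP}. Our contribution is to carry out these two steps directly on an arbitrary root system, where they take a few lines.

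Section 2 fixes notation and derives the Betti numbers from textbook facts. Section 3 contains the inclusion--exclusion argument and ends with the main result, Theorem \ref{main}.

\section{Preliminaries}

Throughout, $G$ is a connected complex reductive group and $B=TU$ is a Borel subgroup with maximal torus $T$ and unipotent radical $U$. The Lie algebras of $G,B,T,U$ are $\fg,\fb,\fh,\fu$, and $g\cdot x$ is the adjoint action. We write $\Phi=\Phi^+\sqcup\Phi^-$ for the roots, $\Delta$ for the simple roots and $W$ for the Weyl group. An element of $W$ and a chosen representative in $G$ are denoted by the same letter.

For $K\subseteq\Delta$, let $\Phi_K=\Phi_K^+\sqcup\Phi_K^-$ be the set of roots in the span of $K$, and let $w_K$ be the longest element of the subgroup generated by the reflections in $K$. Recall that $w_K(K)=-K$ and that $w_K$ preserves the sign of every root outside $\Phi_K$. Put $w_0=w_\Delta$.

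\begin{defn}
A \emph{Hessenberg space} is a subspace $H\subseteq\fg$ with $\fb\subseteq H$ and $[\fb,H]\subseteq H$. Together with $x\in\fg$, it determines the \emph{Hessenberg variety}
\[
\B(x,H)=\{gB\in G/B : g^{-1}\cdot x\in H\}.
\]
Both $x$ and $\B(x,H)$ are called \emph{regular} if the centralizer $\fz_\fg(x)$ has dimension $\dim\fh$.
\end{defn}

We fix $H$ from now on. It is the sum of $\fh$ and the root spaces $\fg_\gamma$ for $\gamma$ in a set $\Phi_H=\Phi^+\sqcup\Phi_H^-$. Put
\[
m=|\Phi_H^-|=\dim H/\fb,\qquad
d(w)=|\{\gamma\in\Phi_H^- : w(\gamma)\in\Phi^+\}|\quad (w\in W).
\]

We say that a regular element $x$ has \emph{type} $J\subseteq\Delta$ if
\begin{equation}\label{type}
x=s+\sum_{\alpha\in J}E_\alpha,
\end{equation}
where $s\in\fh$, and $\alpha(s)=0$ and $0\neq E_\alpha\in\fg_\alpha$ for all $\alpha\in J$. Every regular element has a conjugate of this form. Indeed, take its Jordan decomposition $s+n$, and conjugate so that $s\in\fh$ and $\fz_\fg(s)$ is a standard Levi subalgebra, with simple roots $J$. Then $n$ is regular nilpotent in $\fz_\fg(s)$. The regular nilpotent elements of a reductive Lie algebra form a single orbit, which contains the sum of the simple root vectors \cite[\S 5]{K}. Since $\B(g\cdot x,H)=g\B(x,H)$, conjugating $x$ does not change the Betti numbers.

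We use the following standard facts; see \cite[4.10, 14.4, 14.12]{Bo} for (b) and (c).
\begin{enumerate}
\item[(a)] The exponential map of a complex unipotent group is an isomorphism of varieties.
\item[(b)] The orbits of a unipotent group on an affine variety are closed.
\item[(c)] $G/B$ is the disjoint union of the cells $C_w=UwB/B$ for $w\in W$, and the boundary of each cell is a union of cells of smaller dimension. The map $U\to C_w$, $u\mapsto uwB$, is a trivial bundle whose fiber is an affine space of dimension $|\Phi^+\cap w(\Phi^+)|$.
\end{enumerate}
Cohomology has rational coefficients, and $\rH_c^*$ denotes cohomology with compact supports.

\begin{lem}\label{orbit}
If $x$ is regular of type $J$, then $U\cdot x=x+\V$, where $\V=\bigoplus_{\gamma\in\Phi^+\setminus J}\fg_\gamma$.
\end{lem}

\begin{proof}
Both $[\fu,\fu]$ and $[\fu,s]$ lie in $\V$. Hence $[\fu,x]$ and $[\fu,\V]$ lie in $\V$, and exponentiating gives $U\cdot x\subseteq x+\V$. By regularity $\dim[\fb,x]\geq\dim\fb-\dim\fh=|\Phi^+|$, and by \eqref{type} $\dim[\fh,x]\leq|J|$. Therefore
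\[
\dim U\cdot x=\dim[\fu,x]\geq|\Phi^+|-|J|=\dim\V.
\]
The orbit is closed by (b), so it is all of $x+\V$.
\end{proof}

\begin{lem}\label{betti}
If $x$ is regular of type $J$, then $\B(x,H)$ has no cohomology in odd degrees, and $\sum_i\dim\rH^{2i}(\B(x,H))\,q^i$ equals
\[
P_J(q):=\sum_{w\in W,\ w^{-1}(J)\subseteq\Phi_H}q^{d(w)}.
\]
\end{lem}

\begin{proof}
Fix $w\in W$, and put $X_w=C_w\cap\B(x,H)$ and $r=|\Phi^+\cap w(\Phi^+)|$. The preimage of $X_w$ under $u\mapsto uwB$ is
\[
Y=\{u\in U : u^{-1}\cdot x\in w\cdot H\},
\]
and $Y\cong X_w\times\C^r$ by (c). Every element of $x+\V$ has a nonzero component in $\fg_\alpha$ for each $\alpha\in J$. So $X_w$ is empty unless $J\subseteq w(\Phi_H)$.

Suppose that $J\subseteq w(\Phi_H)$. Then $x\in w\cdot H$, so $L=(x+\V)\cap w\cdot H$ is an affine space of dimension $|\Phi^+\cap w(\Phi_H)|-|J|=r+d(w)-|J|$. By Lemma \ref{orbit}, $x+\V$ is a homogeneous space of the Lie group $U$, so $u\mapsto u^{-1}\cdot x$ is a fiber bundle $U\to x+\V$. Its fiber is the stabilizer of $x$, a unipotent group of dimension $|J|$, which is a copy of $\C^{|J|}$ by (a). Now $Y$ is the restriction of this bundle to the contractible space $L$, and we obtain homeomorphisms
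\[
X_w\times\C^r\cong Y\cong L\times\C^{|J|}\cong\C^{r+d(w)}.
\]
By the K\"unneth formula, $\rH_c^*(X_w)$ is one-dimensional and lies in degree $2d(w)$.

Adding the $X_w$ one at a time, in order of increasing $\dim C_w$, filters the compact space $\B(x,H)$ by closed subsets. All the groups $\rH_c^*(X_w)$ lie in even degrees, so the resulting long exact sequences in $\rH_c^*$ break into short exact sequences. Thus $\rH^*(\B(x,H))\cong\bigoplus_w\rH_c^*(X_w)$ as graded vector spaces.
\end{proof}

\section{Results}

Let $D=\Phi\setminus\Phi_H\subseteq\Phi^-$ be the set of roots missing from $H$. An element $w$ is left out of the sum $P_J$ exactly when $w^{-1}(\alpha)\in D$ for some $\alpha\in J$. We therefore consider the following sets.

\begin{defn}
For $K\subseteq\Delta$, let
\[
A_K=\{w\in W : w^{-1}(K)\subseteq D\},\qquad Q_K(q)=\sum_{w\in A_K}q^{d(w)}.
\]
\end{defn}

By inclusion--exclusion,
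\begin{equation}\label{sieve}
P_J(q)=\sum_{K\subseteq J}(-1)^{|K|}Q_K(q).
\end{equation}
Put $K^*=-w_0(K)\subseteq\Delta$ and $v_K=w_0w_K$. Then $v_K(K)=K^*$, and $v_K$ changes the sign of every root outside $\Phi_K$.

\begin{prop}\label{reverse}
The map $w\mapsto v_Kw$ is a bijection from $A_K$ to $A_{K^*}$, and $d(v_Kw)=m-d(w)$ for all $w\in A_K$. Consequently $q^mQ_K(q^{-1})=Q_{K^*}(q)$.
\end{prop}

\begin{proof}
The first claim holds because $(v_Kw)^{-1}(K^*)=w^{-1}(K)$ for every $w\in W$.

If $\gamma,\delta\in D$ and $\gamma+\delta$ is a root, then $\gamma+\delta\in D$, since otherwise
\[
\fg_\gamma=[\fg_{-\delta},\fg_{\gamma+\delta}]\subseteq[\fb,H]\subseteq H.
\]
Let $w\in A_K$. Each root in $\Phi_K^+\setminus K$ is the sum of a root in $\Phi_K^+$ and a root in $K$, so induction on height gives $w^{-1}(\Phi_K^+)\subseteq D$. Taking negatives, $w^{-1}(\Phi_K^-)\subseteq\Phi^+$. Neither $D$ nor $\Phi^+$ meets $\Phi_H^-$. Hence for every $\gamma\in\Phi_H^-$ the root $w(\gamma)$ lies outside $\Phi_K$, and exactly one of $w(\gamma)$ and $v_Kw(\gamma)$ is positive. This gives $d(w)+d(v_Kw)=m$.
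\end{proof}

Precup's theorem now follows by summing over $K$.

\begin{thm}\label{main}
Let $x\in\fg$ be regular and let $H$ be any Hessenberg space. Then $\B(x,H)$ has dimension $m=\dim H/\fb$, and
\[
\dim\rH^k(\B(x,H))=\dim\rH^{2m-k}(\B(x,H))\quad\text{for all }k.
\]
\end{thm}

\begin{proof}
We may assume that $x$ has type $J$. The map $K\mapsto K^*$ is a size-preserving bijection from the subsets of $J$ to the subsets of $J^*$. So \eqref{sieve} and Proposition \ref{reverse} give
\[
q^mP_J(q^{-1})=\sum_{K\subseteq J}(-1)^{|K|}Q_{K^*}(q)=P_{J^*}(q).
\]
Since $v_J(J)=J^*$, applying $v_J$ to \eqref{type} shows that the regular element $v_J\cdot x$ has type $J^*$. The varieties $\B(v_J\cdot x,H)$ and $\B(x,H)$ are isomorphic, so $P_{J^*}=P_J$ by Lemma \ref{betti}. Thus $q^mP_J(q^{-1})=P_J(q)$. By Lemma \ref{betti} again, this is the stated symmetry.

The identity of $W$ contributes $1$ to the constant term of $P_J$, so by symmetry $P_J$ has degree $m$. The top nonzero cohomology of a complex projective variety lies in twice its dimension. Hence $\dim\B(x,H)=m$.
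\end{proof}

\begin{rem}
The same argument recovers the finer count in \cite{P2}. For $S\subseteq\Phi_H^-$, let $W(J,S)$ be the set of $w$ with $w^{-1}(J)\subseteq\Phi_H$ and $\Phi_H^-\cap w^{-1}(\Phi^+)=S$. The proof of Proposition \ref{reverse} shows that, for $w\in A_K$, multiplication by $v_K$ replaces $\Phi_H^-\cap w^{-1}(\Phi^+)$ by its complement in $\Phi_H^-$. Inclusion--exclusion with $S$ held fixed therefore gives $|W(J,S)|=|W(J^*,\Phi_H^-\setminus S)|$.
\end{rem}

\end{document}
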